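\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{que}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Thick}{\mathrm{Thick}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\coht}{\mathrm{coht}}
\newcommand{\tmf}{\mathrm{tmf}}
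\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{Local Gorenstein duality in group cohomology\\ with noetherian coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $R$ be any commutative ring spectrum with noetherian homotopy groups. We prove that $R^*(BG)$ is noetherian and that $C^*(BG;R)$ has local Gorenstein duality if and only if $R$ does, and we determine the shift at every prime. The same holds for compact Lie groups, with a twist by the adjoint representation, when some multiple of the tautological complex line bundle is $R$-orientable. This covers real $K$-theory and topological modular forms. We also prove that for every commutative noetherian ring spectrum, Gorenstein duality at the maximal ideals implies local Gorenstein duality.
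\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The cohomology ring of a finite group over a field is seldom Gorenstein, but the ring spectrum of cochains from which it comes always has Gorenstein duality. This is the explanation given by Dwyer-Greenlees-Iyengar~\cite{DGI} of the duality theorems of Benson-Carlson~\cite{BC} and Greenlees~\cite{Gre95}. Benson-Greenlees~\cite{BG} proved the corresponding statement at each prime of the cohomology ring, and Pol-Williamson~\cite{PW} replaced the field by a ring spectrum whose homotopy is even and regular.

In this paper we determine exactly which commutative noetherian ring spectra can serve as coefficients for a finite group. The only requirement is that the duality holds for the trivial group.

\subsection*{Local Gorenstein duality}
Let $R$ be a commutative ring spectrum such that $R_*=\pi_*R$ is noetherian. To a homogeneous prime $\p$ of $R_*$ one attaches two $R$-modules: the local cohomology spectrum $\Gamma_\p R_\p$, and the module $\I_\p$ whose homotopy is the injective hull of $R_*/\p$. In the terminology of~\cite{BHV,BCHV,PW}, $R$ has \emph{local Gorenstein duality} with shift function $\nu$ when
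\[
\Gamma_\p R_\p\simeq\Sigma^{\nu(\p)}\I_\p\quad\text{for all }\p .
\]
This holds if $R_*$ is a Gorenstein ring. As we will see, it also holds for $ko$ and $\tmf$, whose coefficient rings are not Gorenstein.

\subsection*{Cochain spectra}
Write $C^*(BG;R)=\Hom(BG_+,R)$. The main theorem of Pol-Williamson~\cite[7.6]{PW} states that this ring spectrum has local Gorenstein duality if $R_*$ is even, noetherian and of finite global dimension, and $G$ is a compact Lie group whose adjoint representation is $R$-orientable. It gives the shifts at the maximal ideals. The shifts at the remaining primes are found there only when $R$ is a field, and the passage to coefficients such as $KO$ is left open~\cite[\S9.2]{PW}.

Our main result for finite groups is as follows.

\begin{thm*}
Let $G$ be a finite group and let $R$ be a commutative noetherian ring spectrum.
\begin{itemize}
\item[(a)] The ring $R^*(BG)$ is noetherian.
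\item[(b)] $C^*(BG;R)$ has local Gorenstein duality if and only if $R$ does.
\item[(c)] If $R$ has shift function $\nu$, then $C^*(BG;R)$ has shift function
\[
\q\mapsto \nu(\n\cap R_*)+\hgt(\n/\q),
\]
where $\n$ is any maximal ideal of $R^*(BG)$ containing the prime $\q$.
\end{itemize}
\end{thm*}

No evenness, regularity or orientability is assumed. Theorem~\ref{thm:main} also treats compact Lie groups, in a twisted form which makes no assumption on the adjoint representation. For groups of positive dimension we do need one hypothesis on $R$: some positive multiple of the tautological line bundle on $\CP^\infty$ must be $R$-orientable. This holds for all complex orientable $R$, so that Theorem~\ref{thm:main} contains~\cite[7.6]{PW}, and it holds for $ko$, $KO$, $\tmf$ and $\TMF$. We do not know whether it holds for every commutative noetherian ring spectrum.

\subsection*{The main ingredients}
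The proof in~\cite{PW} goes by ascent from $C^*(BU(n);R)$, whose homotopy is a regular ring under the hypotheses made there. In our generality that starting point is not available, and we proceed in three steps.

The first step is finite generation. We show that the Atiyah-Hirzebruch spectral sequence for $R^*(BG)$ degenerates at a finite page (Theorems~\ref{thm:finite} and~\ref{thm:lie}). If $R$ is periodic, the tensor powers of a periodicity element orient a multiple of each permutation representation, and the resulting Euler classes are permanent cycles. If $R$ is connective, the periodic case confines the targets of all long differentials to finitely many rows, so that they eventually vanish.

The second step is duality at maximal ideals. The permanent cycles give a Koszul object which is finitely built from $R\otimes G_+$. The norm map from orbits to fixed points is an equivalence on this object, and this identifies the local cohomology of $C^*(BG;R)$ at the augmentation ideal (Theorem~\ref{thm:relative}).

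The third step is the passage to all primes, for which we prove a general theorem.

\subsection*{Localization}
Barthel-Castellana-Heard-Valenzuela~\cite[\S1]{BCHV} point out that it is not known in general whether Gorenstein duality for ring spectra implies local Gorenstein duality. The following special case of Theorem~\ref{thm:localize} shows that it does.

\begin{thm*}
Let $A$ be a commutative noetherian ring spectrum and let $\p\subseteq\q$ be primes of $A_*$. If $\Gamma_\q A_\q\simeq\Sigma^a\I_\q$, then $\Gamma_\p A_\p\simeq\Sigma^{a+\hgt(\q/\p)}\I_\p$.
\end{thm*}

\subsection*{Relation to other work}
The closest earlier work is~\cite{PW}, which also proves that $R^*(BG)$ is noetherian when $R$ is noetherian and complex orientable. Finite generation for ordinary cohomology is due to Venkov~\cite{Venkov} and Evens~\cite{Evens}. The use of multiplicative norms to construct classes goes back to Evens, and in stable homotopy theory to Greenlees-May~\cite{GM97}. Orientability of multiples of bundles over higher real $K$-theories is studied in~\cite{BhC,DLS}. Bruner-Greenlees~\cite{BrG} treat finiteness and the local cohomology theorem at the augmentation ideal for $ko^*(BG)$. Our second step follows the Koszul complex method of~\cite{BC,Gre95,DGI}; a general framework for dualities of that kind is given by Peirce-Williamson~\cite{PeW}.

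Previous passages from maximal ideals to all primes use additional structure: a normalization or a finite map from a ring spectrum already known to have the duality~\cite{BG,BHV,BCHV}, or extension of a ground field~\cite{BIKP}. Their algebraic model is the dual localization of Greenlees-Lyubeznik~\cite{GL}. Our argument instead uses phantom maps at a pair of adjacent primes. Such maps appear for a different purpose in~\cite{BHVsplit}.

\subsection*{Conventions}
We work with $\infty$-categories, and commutative ring spectra are $\mathbb{E}_\infty$-rings. We call $A$ noetherian if $A_*=\pi_*A$ is. In that case $A_*$ and $A_{\geq0}$ are finitely generated algebras over the noetherian ring $A_0$, so the connective cover of $A$ is noetherian too. (Apply~\cite[1.5.5]{BH} to the square-zero extension of the even part by the odd part.) We write $[X,Y]_*$ for $\pi_*\Hom_A(X,Y)$.

Ideals, elements and modules are homogeneous, and the words maximal, local, injective and length are meant in the graded sense. For primes $\p\subseteq\q$ we write $\hgt(\q/\p)$ for the greatest length of a chain of primes from $\p$ to $\q$, and $\coht(\p)$ for the supremum of these numbers over $\q$. The graded residue field at $\p$ is $\kappa(\p)$. References to~\cite{PW} use the numbering of the arXiv version.

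\section{Local Gorenstein duality for ring spectra}
In this section we prove that Gorenstein duality at a prime passes to all smaller primes. Throughout, $A$ is a commutative noetherian ring spectrum.

\subsection{Local cohomology and injective modules}
We begin with the standard facts that we need; see~\cite{GM95,BIK} and~\cite[\S\S3--4]{BHV}. Given an ideal $\fa$ of $A_*$, choose elements $x_1,\dots,x_n\in\fa$ of even degree which generate it up to radical. Put
\[
\Gamma_\fa M=M\otimes_A\bigotimes_i\mathrm{fib}(A\to A[1/x_i]),\qquad K(\fa)=\bigotimes_i A/x_i,
\]
where $A/x$ is the cofibre of multiplication by $x$. An $A$-module is \emph{$\fa$-torsion} if each element of its homotopy is killed by a power of $\fa$.

\begin{itemize}
\item[(F1)] The functor $\Gamma_\fa$ is right adjoint to the inclusion of the $\fa$-torsion modules. The cofibre of $\Gamma_\fa M\to M$ is finitely built from modules on each of which some $x_i$ acts invertibly.
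\item[(F2)] The compact $\fa$-torsion modules form the thick subcategory $\Thick(K(\fa))$, and the category of all $\fa$-torsion modules is its ind-completion. Hence a map from a compact module to an $\fa$-torsion module factors through a compact $\fa$-torsion module. Moreover $\Gamma_\fa M$ is determined by the functor $\Hom_A(-,M)$ from $\Thick(K(\fa))^{\mathrm{op}}$ to spectra.
\item[(F3)] Each injective $A_*$-module $J$ is the homotopy of an $A$-module $T$, unique up to equivalence, and $[M,T]_*\cong\Hom_{A_*}(\pi_*M,J)$ for all $M$. The homotopy of $\Gamma_\fa T$ is the $\fa$-torsion submodule of $J$, which is again injective.
\item[(F4)] Let $I_\p$ be the injective hull of $A_*/\p$. Every $\p$-local $\p$-torsion injective module is a sum of shifts of $I_\p$. Over $(A_*)_\p$, the module $I_\p$ has essential socle $\kappa(\p)$, and $\Hom(-,I_\p)$ preserves the length of modules of finite length.
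\end{itemize}

We write $\I_\p$ for the $A$-module with homotopy $I_\p$.

\begin{defn}
An $A$-module $M$ is \emph{dualizing at $\p$ with shift $a$} if $\Gamma_\p M_\p\simeq\Sigma^a\I_\p$.
\end{defn}

Thus $A$ has local Gorenstein duality exactly when $A$ is dualizing at every prime. If $\m$ is maximal, then $\Gamma_\m M$ is already $\m$-local.

\begin{rem}\label{rem:period}
By (F4), $\Sigma^aI_\p\cong\Sigma^bI_\p$ if and only if $\kappa(\p)$ is nonzero in degree $a-b$. So a shift at $\p$ is well defined only modulo the period of $\kappa(\p)$. Each formula for a shift in this paper gives one valid choice.
\end{rem}

\begin{lem}\label{lem:coext}
Let $f\colon A\to B$ be a map of commutative noetherian ring spectra. Let $\n$ be a maximal ideal of $B_*$, put $\m=f^{-1}(\n)$, and suppose that $A_*/\m\to B_*/\n$ is an isomorphism. If $M$ is dualizing at $\m$ with shift $a$, then the $B$-module $\Hom_A(B,M)$ is dualizing at $\n$ with shift $a$.
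\end{lem}
\begin{proof}
The functor $\Gamma_\n\Hom_A(B,-)$ kills every module on which an element of $\m$ acts invertibly. So (F1) gives
\[
\Gamma_\n\Hom_A(B,M)\simeq\Gamma_\n\Hom_A(B,\Gamma_\m M)\simeq\Sigma^a\Gamma_\n\Hom_A(B,\I_\m).
\]
The homotopy of $\Hom_A(B,\I_\m)$ is the injective $B_*$-module $\Hom_{A_*}(B_*,I_\m)$. Its $\n$-torsion submodule is injective with socle $\Hom_{A_*}(B_*/\n,I_\m)\cong B_*/\n$, and is therefore $I_\n$. Now apply (F3).
\end{proof}

\subsection{The localization theorem}
We need a criterion for injectivity and a way of counting summands.

\begin{lem}\label{lem:baer}
Let $X\to Y$ be a map of $A$-modules such that $[C,X]_*\to[C,Y]_*$ is injective for every compact $C$. If $\pi_*Y$ is an injective $A_*$-module, then so is $\pi_*X$.
\end{lem}
\begin{proof}
We check Baer's criterion. Let $\fa$ be an ideal and $\phi\colon\fa\to\pi_*X$ a homomorphism, which after a shift we may take to have degree zero. Choose a finite free $A$-module $F$ and a map $F\to A$ whose image in homotopy is $\fa$, and let $C$ be its fibre. Then $\phi$ determines a map $F\to X$, and the composite $C\to F\to X$ is zero on homotopy groups. By (F3) it becomes null in $Y$, and so it is null since $C$ is compact. Hence $F\to X$ extends over $A$, which extends $\phi$ over $A_*$.
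\end{proof}

For an $A$-module $Z$, write $\ell(Z)$ for the length of $\pi_*Z$ over $A_*$, and $\ell_\p(Z)$ for the length of $(\pi_*Z)_\p$ over $(A_*)_\p$.

\begin{lem}\label{lem:length}
Suppose that $A_*$ is local with maximal ideal $\m$ and that $\hgt(\m/\p)=1$. Let $x\in\m\setminus\p$ have even degree, and let $e>0$ be the length of $A_*/(\p,x)$. If $\pi_*Z$ is finitely generated and $\p$-torsion, then
\[
\lim_{k\to\infty}\ell(Z/x^k)/k=e\cdot\ell_\p(Z).
\]
\end{lem}
\begin{proof}
Put $H=\pi_*Z$, and let $c_k$ and $n_k$ be the lengths of the cokernel and kernel of $x^k$ on $H$. Then $\ell(Z/x^k)=c_k+n_k$. The $n_k$ are bounded, because the $x$-power torsion in $H$ has finite length. The module $H$ has a finite filtration whose quotients are shifts of $A_*/\m$ and $A_*/\p$, with $\ell_\p(Z)$ of the second kind. The difference $c_k-n_k$ is additive in short exact sequences, and takes the values $0$ and $ke$ on these two kinds of module. So $c_k-n_k=ke\,\ell_\p(Z)$.
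\end{proof}

\begin{thm}\label{thm:localize}
Let $M$ be an $A$-module with $\pi_*M$ finitely generated, and let $\p\subseteq\q$ be primes of $A_*$. If $M$ is dualizing at $\q$ with shift $a$, then $M$ is dualizing at $\p$ with shift $a+\hgt(\q/\p)$.
\end{thm}
\begin{proof}
By induction along a chain of greatest length we may assume that $\hgt(\q/\p)=1$. After localizing at $\q$ we may assume that $A_*$ is local with maximal ideal $\m=\q$. Choose $x\in\m\setminus\p$ of even degree. The only primes containing $\p$ are $\p$ and $\m$. So $(\p,x)$ has radical $\m$, and a $\p$-torsion module on which $x$ is invertible is $\p$-local. Writing $X=\Gamma_\p M_\p\simeq(\Gamma_\p M)[1/x]$, we obtain a cofibre sequence
\[
\Gamma_\p M\to X\to\Sigma\Gamma_\m M\simeq\Sigma^{a+1}\I_\m .
\]
Apply the functor $\Gamma_\p\Hom_A(A[1/x],-)$. It has a natural map to the identity, which is an equivalence on $X$. The result is a cofibre sequence
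\[
W\to X\to Y
\]
in which $W$ is $\p$-torsion, $x$ acts invertibly on $W$, and $W\to X$ factors through $\Gamma_\p M$. The $A_*$-module $J=\Hom_{A_*}(A_*[1/x],I_\m)$ is injective since $A_*[1/x]$ is flat. By (F3), $\pi_*Y$ is the $\p$-torsion submodule of $\Sigma^{a+1}J$, and it is injective.

\emph{Step 1: $\pi_*X$ is injective and embeds in $\Sigma^{a+1}J$.}
By Lemma~\ref{lem:baer} it suffices to show that the image $H$ of $[C,W]_*\to[C,X]_*$ is zero for each compact $C$. By (F2) we may assume that $C$ is $\p$-torsion. Then $[C,\Gamma_\p M]_*\cong[C,M]_*$ is finitely generated, and so its subquotient $H$ is finitely generated. But $xH=H$, since $x$ is invertible on $W$. Nakayama's lemma gives $H=0$.

\emph{Step 2: $\pi_*X$ is a single shift of $I_\p$.}
By Step 1 and (F4), $\pi_*X$ is a sum of $\mu$ shifts of $I_\p$ for some cardinal $\mu$. Put $K=K(\p)$ and $Z=\Hom_A(K,M)$. Both have finitely generated $\p$-torsion homotopy, and $\ell_\p(K)\neq0$ by Nakayama's lemma. Since $Z_\p\simeq\Hom_A(K,X)$, (F3) and (F4) give
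\[
\ell_\p(Z)=\mu\cdot\ell_\p(K).
\]
On the other hand $K/x^k$ is $\m$-torsion, so $Z/x^k$ is a shift of
\[
\Hom_A(K/x^k,M)\simeq\Hom_A(K/x^k,\Sigma^a\I_\m).
\]
Therefore $\ell(Z/x^k)=\ell(K/x^k)$ for all $k$. Lemma~\ref{lem:length} gives $\ell_\p(Z)=\ell_\p(K)$, and so $\mu=1$.

\emph{Step 3: the shift.}
Write $\pi_*X\cong\Sigma^bI_\p$. By Step 1, $\Sigma^b\kappa(\p)$ embeds in $\Sigma^{a+1}J$. As $x$ is invertible in $\kappa(\p)$, this embedding is adjoint to a nonzero map $\Sigma^b\kappa(\p)\to\Sigma^{a+1}I_\m$ of degree zero. The image of this map contains the socle $\Sigma^{a+1}\kappa(\m)$, so it is nonzero in degree $a+1$. Hence $\kappa(\p)$ is nonzero in degree $a+1-b$. By Remark~\ref{rem:period} we have $\pi_*X\cong\Sigma^{a+1}I_\p$, and (F3) gives $X\simeq\Sigma^{a+1}\I_\p$.
\end{proof}

\begin{cor}\label{cor:maximal}
A commutative noetherian ring spectrum has local Gorenstein duality if and only if it is dualizing at every maximal ideal.\qed
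\end{cor}

\begin{rem}
Suppose that $A$ is a coconnective noetherian augmented algebra over a field $k=A_0$. Then Gorenstein duality of shift $a$, in the sense that $\mathrm{Cell}_kA\simeq\Sigma^a\Hom_k(A,k)$, says that $A$ is dualizing at its maximal ideal with shift $a$; see~\cite[\S2]{BCHV}. Theorem~\ref{thm:localize} shows that this implies local Gorenstein duality with shift function $a+\coht(\p)$, which is the form of the definition used there.
\end{rem}

\section{Venkov's theorem without complex orientations}
In this section $R$ is a commutative noetherian ring spectrum and $G$ is a compact Lie group. Our aim is to show that $R^*(BG)$ is noetherian.

\subsection{Degeneration at a finite page}
For $X\in\Fun(BG,\Mod_R)$ there is a conditionally convergent spectral sequence
\begin{equation}\label{eq:ss}
E_2^{s,t}=H^s(BG;\pi_tX)\Rightarrow\pi_{t-s}X^{hG},\qquad d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1}.
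\end{equation}
We refer to $E_r^{*,t}$ as row $t$. For $X=R$ with trivial action this is the Atiyah-Hirzebruch spectral sequence, which we denote by $E_r(G;R)$. It is multiplicative, and~\eqref{eq:ss} is a module over it. Additively it is natural for stable maps of classifying spaces. Since $BG$ has a model with finite skeleta, it commutes with localization of $R_*$.

We say that a class in $H^*(BG;\Z)$ \emph{survives to $E_r$} if $d_2,\dots,d_{r-1}$ vanish on its image in row $0$. It is a \emph{permanent cycle} if it survives to every page.

We use the classical theorem of Venkov~\cite{Venkov} in the following form.

\begin{lem}\label{lem:classical}
Choose an embedding $G\leq U(n)$. If $\Lambda$ is a graded noetherian ring and $\mathcal M$ is a local system of finitely generated $\Lambda$-modules on $BG$, then $H^*(BG;\mathcal M)$ is a finitely generated module over $\Lambda[c_1,\dots,c_n]$, where the $c_i$ are the Chern classes.
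\end{lem}
\begin{proof}
The Serre spectral sequence of $U(n)/G\to BG\to BU(n)$ is a spectral sequence of $\Lambda[c_1,\dots,c_n]$-modules. Its $E_2$-page $H^*(U(n)/G;\mathcal M)[c_1,\dots,c_n]$ is finitely generated, and hence so are its $E_\infty$-page and its abutment.
\end{proof}

\begin{defn}
We call $(G,R)$ a \emph{Venkov pair} if $d_r=0$ on $E_r(G;R)$ for all sufficiently large $r$.
\end{defn}

\begin{lem}\label{lem:criterion}\leavevmode
\begin{itemize}
\item[(a)] For each $r$, every even class in $H^*(BG;\Z)$ has a positive power which survives to $E_r$. So for a Venkov pair, every even class has a positive power which is a permanent cycle.
\item[(b)] $(G,R)$ is a Venkov pair if and only if there are even permanent cycles $z_1,\dots,z_n$ such that $H^*(BG;\Z)$ is a finitely generated $\Z[z_1,\dots,z_n]$-module.
\item[(c)] $(G,R)$ is a Venkov pair if and only if $(G,\tau_{\geq0}R)$ is.
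\end{itemize}
\end{lem}
\begin{proof}
(a) The spectral sequence collapses rationally, so its differentials take torsion values. If $z$ survives to $E_r$ and $m\,d_r(z)=0$, then $d_r(z^m)=mz^{m-1}d_r(z)=0$. Now use induction on $r$.

(b) For a Venkov pair, suitable powers of the Chern classes will do, by (a) and Lemma~\ref{lem:classical}. Conversely, suppose that the $z_i$ are given. The Chern classes are integral over $\Z[z_1,\dots,z_n]$, so by Lemma~\ref{lem:classical} the page $E_2(G;R)$ is finitely generated over the noetherian ring $R_*[z_1,\dots,z_n]$. The boundaries $B_2\subseteq B_3\subseteq\cdots\subseteq E_2$ are submodules over this ring, so the chain stabilizes.

(c) By induction on $r$, the map $E_r^{s,t}(G;\tau_{\geq0}R)\to E_r^{s,t}(G;R)$ is surjective for $t\geq0$ and bijective for $t\geq r-2$. Since $d_r$ maps row $0$ to row $r-1$, the two spectral sequences have the same permanent cycles in $H^*(BG;\Z)$. Apply (b).
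\end{proof}

\begin{prop}\label{prop:noetherian}
Let $(G,R)$ be a Venkov pair, and let $X\in\Fun(BG,\Mod_R)$ have finitely generated homotopy over $R_*$. Then~\eqref{eq:ss} converges strongly and $\pi_*X^{hG}$ is a noetherian $R^*(BG)$-module. In particular $R^*(BG)$ is a noetherian ring.
\end{prop}
\begin{proof}
Take $z_i$ as in Lemma~\ref{lem:criterion}(b) and put $\Lambda=R_*[z_1,\dots,z_n]$. As in the proof of that lemma, the $E_2$-page of~\eqref{eq:ss} is finitely generated over $\Lambda$. So the spectral sequence degenerates at a finite page and $E_\infty$ is a noetherian $\Lambda$-module. By Boardman's criterion~\cite[7.1]{Boardman} it converges strongly: each homotopy group of $X^{hG}$ has a complete Hausdorff filtration $F^s$, with associated graded given by $E_\infty$. This applies in particular to $X=R$.

Let $N$ be a submodule of $\pi_*X^{hG}$, with the induced filtration. Its associated graded is a $\Lambda$-submodule of $E_\infty$, so it is generated by the leading terms of finitely many elements $n_j\in F^{s_j}N$. Thus for any $u\in F^sN$ there are $a_j\in F^{s-s_j}R^*(BG)$ with $u-\sum a_jn_j\in F^{s+1}N$. Iterate this. The resulting series of coefficients converge because $R^*(BG)$ is complete in each degree, and the final remainder is zero because the filtration is Hausdorff. So the $n_j$ generate $N$.
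\end{proof}

\begin{rem}\label{rem:lift}
If $(G,R)$ is a Venkov pair and $R$ is connective, strong convergence shows that the image in $H^s(BG;R_0)$ of any permanent cycle lifts along the edge map $R^s(BG)\to H^s(BG;R_0)$.
\end{rem}

\subsection{Reduction to periodic ring spectra}

\begin{prop}\label{prop:periodic}
Suppose that $R$ is connective, and that $(G,R[1/v])$ is a Venkov pair for every $v\in R_*$ of positive even degree. Then $(G,R)$ is a Venkov pair.
\end{prop}
\begin{proof}
Choose finitely many generators of positive degree for the $R_0$-algebra $R_*$, and let $\fa=(v_1,\dots,v_m)$ be the ideal generated by their squares. Each ring $R_*/\fa^k$ is concentrated in finitely many degrees. Write $E_r=E_r(G;R)$. Since $E_r[1/v_i]\cong E_r(G;R[1/v_i])$, there is an $r_0$ such that the image of $d_r$ is $\fa$-torsion for all $r\geq r_0$.

By Lemma~\ref{lem:criterion}(a), there are powers $z_1,\dots,z_n$ of the Chern classes which survive to $E_{r_0}$. By Lemma~\ref{lem:classical}, $E_{r_0}$ is finitely generated over $\Lambda=R_*[z_1,\dots,z_n]$. Its $\fa$-torsion submodule is therefore finitely generated over $\Lambda/\fa^k\Lambda$ for some $k$. As the $z_i$ lie in row $0$, this submodule is concentrated in rows $t\leq t_0$ for some $t_0$.

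We claim that for $r\geq r_0$, the differential $d_r$ has zero image in the rows $t>t_0$. Suppose that this is known for $d_{r_0},\dots,d_{r-1}$. Then $E_r^{*,>t_0}$ is an $R_*$-submodule of $E_{r_0}^{*,>t_0}$, and so it has no nonzero $\fa$-torsion. Since the image of $d_r$ is $\fa$-torsion, the claim follows by induction.

Finally, $R$ is connective, so the image of $d_r$ lies in the rows $t\geq r-1$. Hence $d_r=0$ for $r\geq\max(r_0,t_0+2)$.
\end{proof}

\subsection{Orientability}
A representation $V$ of $G$ of real dimension $d$ is \emph{$R$-orientable} if $R\otimes S^V\simeq\Sigma^dR$ in $\Fun(BG,\Mod_R)$. Equivalently, the associated bundle over $BG$ has a Thom class in $R$-cohomology. This is called $b_GR$-orientability in~\cite{PW}. We say that $V$ is \emph{$R$-trivial} if $R\otimes S^V\simeq R$ in $\Fun(BG,\Mod_R)$. Forgetting the action then gives $\Sigma^dR\simeq R$, so $R$-trivial representations are $R$-orientable. If two of $V$, $W$ and $V\oplus W$ are $R$-trivial, then so is the third.

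\begin{lem}\label{lem:orient}
Let $V$ be a complex representation of $G$.
\begin{itemize}
\item[(a)] If $V$ is $R$-orientable, then its Euler class $e(V)\in H^*(BG;\Z)$ is a permanent cycle.
\item[(b)] If $V$ is $R$-trivial, then so is the representation $V^{\oplus n}$ of the wreath product $G\wr\Sigma_n$.
\end{itemize}
\end{lem}
\begin{proof}
(a) After multiplying by a unit of $R_0$, we have a Thom class in $\widetilde R^*(BG^V)$ which restricts to $1$ on the bottom cell. In the Atiyah-Hirzebruch spectral sequence of $BG^V$ it is detected by the image of the integral Thom class, which is therefore a permanent cycle. Pull back along the zero section.

(b) For a symmetric monoidal $\infty$-category $\C$, the $n$th tensor power defines a functor
\[
\Fun(BG,\C)\to\Fun(B(G\wr\Sigma_n),\C).
\]
It preserves the unit and is natural for symmetric monoidal functors in $\C$. For $\C=\Mod_R$ it thus sends $R$ to $R$ and $R\otimes S^V$ to $R\otimes S^{V^{\oplus n}}$. Apply it to an equivalence $R\otimes S^V\simeq R$.
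\end{proof}

\subsection{Finite groups}

\begin{thm}\label{thm:finite}
If $G$ is finite, then $(G,R)$ is a Venkov pair for every commutative noetherian ring spectrum $R$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:criterion}(c) and Proposition~\ref{prop:periodic}, we may assume that $R_*$ has a unit in some degree $2d>0$. Then $\CC^d$ is an $R$-trivial representation of the trivial group. By Lemma~\ref{lem:orient}(b) and restriction, $\CC[S]^{\oplus d}$ is $R$-trivial for every action of a finite group on a finite set $S$.

First consider a $p$-group $P$. Choose normal subgroups $1=P_0<P_1<\dots<P_n=P$ of $P$ with successive quotients of order $p$. The $P_i$-fixed part of $\CC[P/P_{i-1}]$ is isomorphic to $\CC[P/P_i]$, so we may write
\[
\CC[P/P_{i-1}]\cong\CC[P/P_i]\oplus V_i,\qquad V_i^{P_i}=0 .
\]
Each $V_i^{\oplus d}$ is $R$-trivial, so $e(V_i)^d$ is a permanent cycle by Lemma~\ref{lem:orient}(a).

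An element of $P_i\setminus P_{i-1}$ generates $P_i/P_{i-1}$, so it fixes no nonzero vector of $V_i$. Hence $P$ acts freely on the product of the unit spheres $S(V_i)$. Let $H_j$ be the integral cohomology of $(S(V_1)\times\dots\times S(V_j))_{hP}$, viewed as a module over $\Z[e(V_1),\dots,e(V_n)]$. The module $H_n$ is the cohomology of a closed manifold, so it is finitely generated. The Gysin sequence embeds $H_{j-1}/e(V_j)H_{j-1}$ in $H_j$. By descending induction and the graded Nakayama lemma, $H_0=H^*(BP;\Z)$ is finitely generated. It is then also finitely generated over $\Z[e(V_1)^d,\dots,e(V_n)^d]$, and $(P,R)$ is a Venkov pair by Lemma~\ref{lem:criterion}(b).

Now let $P$ be a Sylow $p$-subgroup of $G$. Restriction to $P$ followed by transfer is multiplication by $[G:P]$ on $E_2(G;R)$, and hence on every later page. So $E_r(G;R)_{(p)}$ embeds in $E_r(P;R)_{(p)}$. Only finitely many groups $P$ occur as $p$ ranges over all primes. Thus there is an $r_0$ such that for $r\geq r_0$ the differential on $E_r(G;R)$ vanishes after localization at every $p$, and is therefore zero.
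\end{proof}

\subsection{Compact Lie groups}
Let $L$ be the tautological representation of $S^1$, and let $x=e(L)\in H^2(\CP^\infty;\Z)$.

\begin{defn}
We say that $R$ is \emph{virtually complex orientable} if $L^{\oplus N}$ is $R$-orientable for some $N\geq1$.
\end{defn}

\begin{lem}\label{lem:vco}
The following are equivalent: $R$ is virtually complex orientable; some positive power of $x$ is a permanent cycle; $(S^1,R)$ is a Venkov pair; $\tau_{\geq0}R$ is virtually complex orientable.
\end{lem}
\begin{proof}
The first condition implies the second by Lemma~\ref{lem:orient}(a), and the second implies the third by Lemma~\ref{lem:criterion}(b). Assume the third. By Lemma~\ref{lem:criterion} and Remark~\ref{rem:lift}, some $x^N$ lifts to $(\tau_{\geq0}R)^{2N}(\CP^\infty)$. The lift vanishes on $\CP^{N-1}$ by connectivity. So it comes from a class on $\CP^\infty/\CP^{N-1}$, the Thom space of $L^{\oplus N}$, and this class restricts to $1$ on the bottom cell. This gives the fourth condition, which clearly implies the first.
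\end{proof}

\begin{thm}\label{thm:lie}
If $R$ is virtually complex orientable, then $(G,R)$ is a Venkov pair for every compact Lie group $G$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:classical} and~\ref{lem:criterion}(a),(b) it suffices to treat $G=U(n)$. By Lemma~\ref{lem:criterion}(c), Lemma~\ref{lem:vco} and Proposition~\ref{prop:periodic}, we may assume that $R_*$ has a unit of positive even degree. Then $L^{\oplus N}$ is $R$-trivial for some $N\geq1$.

Let $1\leq i\leq n$. The normalizer of the maximal torus in $U(i)$ is $S^1\wr\Sigma_i$. By Lemma~\ref{lem:orient}, the restriction of $c_i^N=e((\CC^i)^{\oplus N})$ to this subgroup is a permanent cycle. The Becker-Gottlieb transfer~\cite{BeG} is a stable map, and in ordinary cohomology restriction followed by transfer is multiplication by the Euler characteristic $\chi(U(i)/(S^1\wr\Sigma_i))=1$. So $c_i^N\in H^*(BU(i);\Z)$ is a permanent cycle.

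By Snaith's splitting~\cite{Snaith,MP}, the inclusion $BU(i)\to BU(n)$ has a stable retraction. Pulling $c_i^N$ back along it gives a permanent cycle $z_i\in H^*(BU(n);\Z)$ with
\[
z_i\equiv c_i^N\mod(c_{i+1},\dots,c_n).
\]
By descending induction on $i$, each $c_i$ is nilpotent modulo $(z_1,\dots,z_n)$. So $H^*(BU(n);\Z)$ is finitely generated over $\Z[z_1,\dots,z_n]$, and Lemma~\ref{lem:criterion}(b) applies.
\end{proof}

The hypothesis of Theorem~\ref{thm:lie} is necessary when $\dim G>0$. Indeed, if $(G,R)$ is a Venkov pair, restricting powers of the Chern classes to a circle in $G$ shows that $(S^1,R)$ is one. We have not been able to answer the following question.

\begin{que}
Is every commutative noetherian ring spectrum virtually complex orientable?
\end{que}

\section{Borel equivariant spectra}
In this section we prove a duality theorem for cochains relative to $R$, with no Gorenstein hypothesis. Fix a Venkov pair $(G,R)$. Put $A=C^*(BG;R)$, let $\epsilon\colon A\to R$ be restriction to the base point, and let $\mathfrak i\subseteq A_*$ be the kernel of $\epsilon$.

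\subsection{A compact Koszul object}
For a commutative ring spectrum $S$, write $\C_S=\Fun(BG,\Mod_S)$. This is the category of left modules over the group ring $S[G]=S\otimes G_+$, so its compact objects form $\Thick(S[G])$. A class $y\in S^d(BG)$ is a map $\Sigma^{-d}S\to S$ in $\C_S$. We write $K_S(y_1,\dots,y_n)\in\C_S$ for the tensor product of the cofibres of $y_1,\dots,y_n$.

\begin{lem}\label{lem:integral}
Let $G\leq U=U(n)$. For all $N_1,\dots,N_n\geq1$, the object $K_\Z(c_1^{N_1},\dots,c_n^{N_n})$ is compact in $\C_\Z$.
\end{lem}
\begin{proof}
By the octahedral axiom it suffices to treat $Q=K_\Z(c_1,\dots,c_n)$, which we first regard as an object of $\Fun(BU,\Mod_\Z)$. Since $H^*(BU;\Z)=\Z[c_1,\dots,c_n]$, we have $Q^{hU}\simeq\Z$, generated by the canonical map $\Z\to Q$. The $c_i$ become null when we forget the action, so this map has a non-equivariant retraction. Its adjoint $Q\to\Hom(U_+,\Z)$ is an equivalence on homotopy fixed points.

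The cofibre $Z$ of the adjoint is bounded above and satisfies $Z^{hU}=0$. As $U$ is connected, a top nonzero homotopy group of $Z$ would also be a homotopy group of $Z^{hU}$. So $Z=0$, and the Wirthm\"uller isomorphism gives $Q\simeq\Hom(U_+,\Z)\simeq\Sigma^{-n^2}\Z\otimes U_+$. This is compact in $\C_\Z$ because $U$ is a finite free $G$-CW complex.
\end{proof}

\begin{prop}\label{prop:koszul}
There are elements $y_1,\dots,y_n\in\mathfrak i$ of even degree such that $K_R(y_1,\dots,y_n)$ is compact in $\C_R$.
\end{prop}
\begin{proof}
Put $S=\tau_{\geq0}R$ and $k=R_0$, and choose $G\leq U(n)$. By Lemma~\ref{lem:criterion} and Remark~\ref{rem:lift}, there are classes $y_i\in S^*(BG)$ which lift the images of positive powers $c_i^{N_i}$ in $H^*(BG;k)$. They vanish at the base point since $S$ is connective. Extension of scalars preserves compact objects, so it suffices to show that $K=K_S(y_1,\dots,y_n)$ is a compact $S[G]$-module.

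We use the following criterion~\cite[7.2.4.23]{HA}: an almost perfect module over a connective $\mathbb E_1$-ring is compact if it has finite Tor-amplitude. The trivial module $S\simeq S\otimes EG_+$ is almost perfect, since $EG$ has a model with finitely many free cells in each dimension. As $K$ is finitely built from $S$, it is almost perfect too. The map $S[G]\to k[G]$ is an isomorphism on $\pi_0$, so every discrete right $S[G]$-module $N$ is restricted from $k[G]$, and
\[
N\otimes_{S[G]}K\simeq N\otimes_{k[G]}(k\otimes_SK).
\]
By Lemma~\ref{lem:integral}, $k\otimes_SK\simeq k\otimes_\Z K_\Z(c_1^{N_1},\dots,c_n^{N_n})$ is a compact $k[G]$-module. So the homotopy of $N\otimes_{S[G]}K$ vanishes above a degree which is independent of $N$. That is, $K$ has finite Tor-amplitude.
\end{proof}

\subsection{Duality relative to the coefficients}
Let $LG$ be the adjoint representation. For $X\in\C_R$ there is a natural $R$-linear norm map
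\[
(X\otimes S^{LG})_{hG}\to X^{hG};
\]
see~\cite{Klein} and~\cite[\S I.4]{NS}. It is an equivalence for $X=R[G]$, and hence for all compact $X$. Consider the $A$-module of cochains on the Thom space of $LG$,
\[
\omega=C^*(BG^{LG};R)=\Hom(S^{LG},R)^{hG}.
\]
If $LG$ is $R$-orientable, then $\omega\simeq\Sigma^{-\dim G}A$. In particular $\omega=A$ if $G$ is finite.

\begin{thm}\label{thm:relative}
There is an equivalence of $A$-modules $\Gamma_{\mathfrak i}\,\omega\simeq\Gamma_{\mathfrak i}\Hom_R(A,R)$.
\end{thm}
\begin{proof}
The ring spectrum $A$ is noetherian by Proposition~\ref{prop:noetherian}. It is the endomorphism ring of the unit of $\C_R$, so $(-)^{hG}\colon\C_R\to\Mod_A$ has a symmetric monoidal left adjoint $\Phi$. The unit $C\to(\Phi C)^{hG}$ is an equivalence for $C=A$, and hence for all compact $C$.

Take $\fa=(y_1,\dots,y_n)$ as in Proposition~\ref{prop:koszul}. Then $\Phi K(\fa)\simeq K_R(y_1,\dots,y_n)$, so $\Phi C$ is compact for every $C\in\Thick(K(\fa))$. For such $C$ we have natural equivalences
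\begin{align*}
\Hom_A(C,\omega)&\simeq\Hom_{\C_R}(\Phi C\otimes S^{LG},R)\\
&\simeq\Hom_R((\Phi C\otimes S^{LG})_{hG},R)\\
&\simeq\Hom_R((\Phi C)^{hG},R)\\
&\simeq\Hom_R(C,R)\\
&\simeq\Hom_A(C,\Hom_R(A,R)).
\end{align*}
The third comes from the norm map, the fourth from the unit, and the others are adjunctions. By (F2) we get $\Gamma_\fa\,\omega\simeq\Gamma_\fa\Hom_R(A,R)$. Since $\fa\subseteq\mathfrak i$, applying $\Gamma_{\mathfrak i}$ gives the result.
\end{proof}

\section{Local Gorenstein duality for cochains}
We keep the notation $A$, $\epsilon$, $\mathfrak i$ and $\omega$. It remains to locate the maximal ideals of $A_*$ and to assemble the previous results.

\begin{lem}\label{lem:maxideals}
The assignment $\m\mapsto\epsilon^{-1}(\m)$ is a bijection from the maximal ideals of $R_*$ to those of $A_*$, with inverse $\n\mapsto\n\cap R_*$. Corresponding ideals have the same residue field.
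\end{lem}
\begin{proof}
Since $\epsilon$ is a retraction of the unit $R\to A$, it suffices to show that every maximal ideal $\n$ contains $\mathfrak i$. Otherwise $\n+\mathfrak i=A_*$, so there is some $u\in\n$ of degree zero with $\epsilon(u)=1$. Then $u$ is an endomorphism of the unit of $\C_R$ whose underlying map is an equivalence. So $u$ is invertible, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group and let $R$ be a commutative noetherian ring spectrum. Suppose that $G$ is finite or that $R$ is virtually complex orientable.
\begin{itemize}
\item[(a)] The ring $R^*(BG)$ is noetherian, and the homotopy of $\omega=C^*(BG^{LG};R)$ is a finitely generated module over it.
\item[(b)] The module $\omega$ is dualizing at every prime of $R^*(BG)$ if and only if $R$ has local Gorenstein duality. If $R$ has shift function $\nu$, then
\[
\Gamma_\q\,\omega_\q\simeq\Sigma^{\nu(\n\cap R_*)+\hgt(\n/\q)}\I_\q
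\]
for every prime $\q$ and every maximal ideal $\n\supseteq\q$.
\item[(c)] Suppose that $LG$ is $R$-orientable, as it is when $G$ is finite. Then $C^*(BG;R)$ has local Gorenstein duality if and only if $R$ does. In the notation of (b), its shift function is
\[
\sigma(\q)=\dim G+\nu(\n\cap R_*)+\hgt(\n/\q).
\]
\end{itemize}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:finite} or Theorem~\ref{thm:lie}, $(G,R)$ is a Venkov pair. Part (a) follows from Proposition~\ref{prop:noetherian}.

Let $\n$ be a maximal ideal of $A_*$ and put $\m=\n\cap R_*$. Write $D=\Hom_R(A,R)$, and note that $\Hom_A(R,D)\simeq R$. By Lemma~\ref{lem:maxideals}, we may apply Lemma~\ref{lem:coext} both to the unit $R\to A$ and to $\epsilon\colon A\to R$. This shows that $R$ is dualizing at $\m$ with shift $a$ if and only if $D$ is dualizing at $\n$ with shift $a$. Since $\mathfrak i\subseteq\n$, Theorem~\ref{thm:relative} gives $\Gamma_\n\omega\simeq\Gamma_\n D$. Therefore
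\begin{equation}\label{eq:iff}
\Gamma_\m R\simeq\Sigma^a\I_\m\quad\Longleftrightarrow\quad\Gamma_\n\omega\simeq\Sigma^a\I_\n .
\end{equation}

Suppose that $R$ has local Gorenstein duality. By~\eqref{eq:iff}, $\omega$ is dualizing at each maximal ideal $\n$ with shift $\nu(\n\cap R_*)$. By (a) we may apply Theorem~\ref{thm:localize} to $\omega$, and this gives the equivalence in (b). Conversely, suppose that $\omega$ is dualizing at every prime. By~\eqref{eq:iff} and Lemma~\ref{lem:maxideals}, $R$ is dualizing at every maximal ideal, so it has local Gorenstein duality by Corollary~\ref{cor:maximal}. This proves (b).

Part (c) follows from (b) and the equivalence $A\simeq\Sigma^{\dim G}\omega$.
\end{proof}

In most examples the shift function takes a simpler form.

\begin{cor}\label{cor:coht}
In the situation of Theorem~\ref{thm:main}(c), suppose that $R_*$ has finite Krull dimension and that $R$ is dualizing at every maximal ideal with the same shift $a$. Then $C^*(BG;R)$ has local Gorenstein duality with shift function
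\[
\sigma(\q)=\dim G+a+\coht(\q).
\]
\end{cor}
\begin{proof}
The ring spectrum $R$ has local Gorenstein duality by Corollary~\ref{cor:maximal}. The ideal $\mathfrak i$ is finitely generated and lies in every maximal ideal, and $A_*/\mathfrak i=R_*$. So $A_*$ has finite dimension by Krull's height theorem. We may therefore choose $\n$ in Theorem~\ref{thm:main}(c) with $\hgt(\n/\q)=\coht(\q)$.
\end{proof}

The consequences of local Gorenstein duality found by Greenlees-Lyubeznik~\cite{GL}, as stated in~\cite[3.8]{PW}, now apply to all of these rings.

\begin{cor}
Let $G$ be a finite group, and let $R$ be a commutative noetherian ring spectrum with local Gorenstein duality. Then the localization of $R^*(BG)$ at each minimal prime is Gorenstein. If $R^*(BG)$ is Cohen-Macaulay, then it is Gorenstein.\qed
\end{cor}

\section{Examples}
Let $G$ be a compact Lie group of dimension $g$. In each example we assume that $LG$ is $R$-orientable. Without this assumption the same statements hold for the module $\Sigma^g\omega$.

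\begin{ex}[Gorenstein coefficient rings]
Suppose that $R_*$ is even and graded Gorenstein, with algebraic shift function $\nu_{\mathrm{alg}}$ as in~\cite[\S2]{PW}. Then $R$ is complex orientable, and it has local Gorenstein duality with $\nu(\p)=\nu_{\mathrm{alg}}(\p)-\hgt(\p)$ by~\cite[3.10]{PW}. So Theorem~\ref{thm:main} applies. The case in which $R_*$ has finite global dimension and $\q$ is maximal gives the formula of~\cite[7.6]{PW}. At an arbitrary prime $\q$, Corollary~\ref{cor:coht} gives the shift $g+a+\coht(\q)$, where $a=-1$ for $\Z$ and $KU$, $a=-4$ for $ku$, and $a=-n$ for the Lubin-Tate spectrum $E_n$.

For an ordinary commutative noetherian ring $k$, the theorem says that $C^*(BG;k)$ has local Gorenstein duality if and only if $k$ is Gorenstein. For instance $k=\Z/p^m$ gives the shift function $g+\coht(\q)$.
\end{ex}

For the next two examples we use the local cohomology theorems for $R=ko$ and $R=\tmf$, for which see~\cite{BGR}. The rings $R_*$ are noetherian, and their maximal ideals are $\m_p=(p,R_{>0})$ for $p$ prime. The module $\I_{\m_p}$ is the $p$-primary Brown-Comenetz dual of $R$, and the theorems state that
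\[
\Gamma_{\m_p}ko\simeq\Sigma^{-6}\I_{\m_p},\qquad\Gamma_{\m_p}\tmf\simeq\Sigma^{-23}\I_{\m_p}.
\]
They are formulated in~\cite{BGR} for the $p$-completions of $R$, which have the same local cohomology and the same injective hull at $\m_p$. By Corollary~\ref{cor:maximal}, $ko$ and $\tmf$ have local Gorenstein duality, and hence so do their localizations $KO$ and $\TMF$. Each maximal ideal of $KO_*$ or $\TMF_*$ comes from a prime of coheight one in the connective ring. By Theorem~\ref{thm:localize}, the shifts at these ideals are $-5$ and $-22$ respectively.

\begin{ex}[Real $K$-theory]
The bundle $L^{\oplus2}$ is spin, so $ko$ and $KO$ are virtually complex orientable. Therefore $C^*(BG;ko)$ and $C^*(BG;KO)$ have local Gorenstein duality, with shift functions
\[
g-6+\coht(\q)\qquad\text{and}\qquad g-5+\coht(\q).
\]
This gives the duality sought in~\cite[\S9.2]{PW} for these coefficients.

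The shift $-5$ for $KO$ differs from the value $-3$ obtained by descent from $KU$ in~\cite[9.6]{PW}, so we check it directly at the maximal ideal $\m$ containing $2$. Modulo $8$, the homotopy of $\Gamma_\m KO$ is $\Z/2$ exactly in degrees $1$ and $2$, while $I_\m=\Hom(KO_*,\Z/2^\infty)$ is $\Z/2$ exactly in degrees $-2$ and $-1$. So the shift must be $3\equiv-5$ modulo $8$. Note that the shifts of $KU$ are only defined modulo $2$, by Remark~\ref{rem:period}. We have made no use of the descent theorem of~\cite{PW}.
\end{ex}

\begin{ex}[Topological modular forms]
For $k\geq2$, the virtual bundle $k^2L-L^{\otimes k}$ on $\CP^\infty$ has $w_2=0$ and $p_1=0$. Since $H^4(\CP^\infty;\Z)$ is torsion free, it has a string structure, and so it is $\tmf$-orientable~\cite{AHR}. The $k$th power map $S^L\to S^{L^{\otimes k}}$ has degree $k$, so $(k^2-1)L$ is $\tmf[1/k]$-orientable. Taking $k=2$ and $k=3$, we see that $x^{24}$ is a permanent cycle for both $\tmf[1/2]$ and $\tmf[1/3]$, and hence for $\tmf$. By Lemma~\ref{lem:vco}, $\tmf$ is virtually complex orientable, and hence so is $\TMF$.

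It follows that $C^*(BG;\tmf)$ and $C^*(BG;\TMF)$ are noetherian and have local Gorenstein duality, with shift functions
\[
g-23+\coht(\q)\qquad\text{and}\qquad g-22+\coht(\q).
\]
Here no primes are inverted and no level structure is imposed.
\end{ex}

\end{document}
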